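\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[centering,width=6in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}

\title[Geometric progressions of higher order]{Erd\H{o}s similarity problem via geometric progressions of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Erd\H{o}s similarity conjecture was recently proved for geometric progressions. We prove a theorem in the opposite direction for geometric progressions of high order. If $D\ge250$, then every set of positive Lebesgue measure contains an affine copy of the whole infinite sequence $q_1^nq_2^{n^2}\cdots q_D^{n^D}$, for almost every $(q_1,\dots,q_D)\in(0,1)^D$. More generally, every positive sequence lies in an explicit nine-parameter family, almost every bounded member of which embeds affinely into a given set of positive measure.
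\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
An {\bf affine copy} of $A\subset\R$ is a set $x+tA$ with $t\ne0$, and $A$ is {\bf measure universal} if such a copy can be found in every measurable set of positive Lebesgue measure. Finite sets are measure universal by an observation of Steinhaus \cite{Ste20}. Erd\H{o}s \cite{Erd74} expected that there are no other examples.

\medskip

{\bf Erd\H{o}s similarity conjecture:} Every measure universal subset of $\R$ is finite.

\medskip

It is enough to consider sequences decreasing to $0$. Eigen \cite{Eig85} and Falconer \cite{Fal84} settled the case $a_{n+1}/a_n\to1$, and Bourgain \cite{Bou87} treated sums of three infinite sets. Kolountzakis \cite{Kol97} proved an almost everywhere form of the conjecture: for each infinite $A$, some set of positive measure contains $x+tA$ only for a null set of pairs $(x,t)$. See \cite{JLM25} for a survey.

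In 2026, OpenAI \cite{OAI26} proved the conjecture for every geometric progression $(q^n)$; an exposition is given by Iosevich and Yavicoli \cite{IY26}. Jiang and Xi \cite{JX26} extended this to all null sequences with $\liminf a_{n+1}/a_n>0$. Yip \cite{Yip26} resolved the variant ``in the large'' for unbounded sets, and Burgin and Yip \cite{BY26} constructed sets avoiding all polynomial images of slowly decaying sequences. None of these results decides whether a sequence such as $2^{-n^D}$, $D\ge2$, is measure universal.

All of the above are avoidance theorems. In the other direction, Feng, Lai and Xiong \cite{FLX24} proved that a sequence with $\limsup a_{n+1}/a_n<1$ can be mapped into every set of positive measure by a bi-Lipschitz map. Such maps have infinitely many degrees of freedom, and each term can be moved into the set separately. One would like to know what remains true when finitely many parameters have to serve infinitely many terms, as in the question of Erd\H{o}s.

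\subsection{Main Results}
A positive sequence $(a_n)$ is a {\bf geometric progression of order $D$} if $\log a_n$ is a polynomial of degree $D$ in $n$. Our first result says that a set of positive measure contains affine copies of almost all decreasing progressions of high order.

\begin{thm}\label{t:prog}
Let $D\ge250$ be an integer, and let $E\subset\R$ be measurable with positive Lebesgue measure. Then for almost every $(q_1,\dots,q_D)\in(0,1)^D$, the set $E$ contains an affine copy of
\[
\bigl\{q_1^nq_2^{n^2}\cdots q_D^{n^D}:\ n\ge1\bigr\}.
\]
\end{thm}

Only nine of the parameters need to vary, and the remaining factors can be replaced by a completely arbitrary sequence. Put
\[
\cJ=\{1,2,\dots,7\}\cup\{249,250\}.
\]

\begin{thm}\label{t:main}
Let $(b_n)_{n=1}^\infty$ be any sequence of positive numbers, and set
\[
a_n(q)=b_n\prod_{j\in\cJ}q_j^{\,n^j},\qquad q=(q_j)_{j\in\cJ}\in(0,\infty)^9.
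\]
Let $E\subset\R$ be measurable. For almost every $q$ such that $(a_n(q))_{n=1}^\infty$ is bounded, and almost every $x\in E$, there are arbitrarily small $t>0$ with
\[
x+ta_n(q)\in E\quad\text{for all } n\ge1.
\]
\end{thm}

Boundedness is clearly needed when $E$ is bounded. In the language of \cite{CLP23}, the Erd\H{o}s points of $E$ form a null set for almost every bounded member of the family.

If $n^{-250}\log b_n\to-\infty$, then all members of the family are null sequences, and $(b_n)$ itself is the member $q=(1,\dots,1)$. So even if the conjecture is true for $(b_n)$, a set witnessing this contains an affine copy of almost every other member. One can also read the theorem as an embedding result for a fixed sequence. Taking $b_n=e^{-n^{251}}$, we see that every set of positive measure contains the image of $(b_n)$ under a map
\[
a\longmapsto x+ta\exp\Bigl(-\sum_{j\in\cJ}\tau_j\bigl(\log\tfrac1a\bigr)^{j/251}\Bigr)=x+a^{1+o(1)},
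\]
which depends on eleven real parameters.

We do not settle the conjecture itself. The exceptional set of parameters depends on $E$, and we do not show that any one sequence is measure universal. The number $250$ has not been optimized, and we do not know whether Theorem~\ref{t:prog} holds for $D=2$.

\medskip

Let us describe the proof. Near a density point, each term lies outside $E$ with small probability, but these probabilities need not be summable. Nor are the events independent, as finitely many terms determine all the others. As in \cite{BGKMW23}, we pass to logarithmic coordinates around $x$, where the terms become affine functions of the parameters. We smooth each constraint by the heat flow, and follow the integral of their product while the smoothing is removed. This device comes from the proofs of the Brascamp--Lieb inequalities in \cite{CLL04,BCCT08}. Here, however, we need a lower bound, and it must not depend on the number of factors.

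Three further ingredients provide it. First, for most $x$ the oscillation of $E$ in logarithmic coordinates is spread over many scales, so two terms seldom meet oscillation at the same scale. Second, an integration by parts bounds the interaction between all the terms by a potential which records these coincidences. Third, once coincidences are penalized, the joint law of any two terms under the product weight is bounded by a constant times their original law. This makes the potential small under the product weight as well.

In Section~\ref{S-2} we deduce Theorems~\ref{t:prog} and~\ref{t:main} from a quantitative result on polynomial sequences in large sets, Theorem~\ref{t:large}. That result is proved in Section~\ref{S-3}.

\section{The proofs of Theorems~\ref{t:prog} and~\ref{t:main}}\label{S-2}

We write $\cL$ for Lebesgue measure, and $C,c$ for positive absolute constants which may change from line to line. Fix $(b_n)$. For $\tau=(\tau_0,\tau')\in\R^{10}$, where $\tau'=(\tau_j)_{j\in\cJ}$, put
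\[
y_n=y_n(\tau)=-\log b_n+\tau_0+\sum_{j\in\cJ}\tau_jn^j.
\]
Then $e^{-y_n}=ta_n(q)$ with $t=e^{-\tau_0}$ and $q_j=e^{-\tau_j}$. Let $\rho(\tau)=(1+|\tau|^2)^{-10}$, and let $\nu$ be the image of $\rho\,d\tau$ under $\tau\mapsto\tau'$. It is a finite measure with the same null sets as Lebesgue measure on $\R^9$. The distribution of $y_n$ will be compared with
\[
\kappa_n(y)=\frac{L_n}{L_n^2+(y+\log b_n)^2},\qquad L_n=n^{250}.
\]
Note that
\begin{equation}\label{e:kappa}
\int\kappa_n=\pi,\qquad \kappa_n\le L_n^{-1},\qquad \kappa_n(y+h)\le2(1+h^2)\kappa_n(y).
\end{equation}

Let $p$ be the standard Gaussian density and $H_\sigma w(y)=\int w(y+\sigma\theta)p(\theta)\,d\theta$. For a bounded function $w$ we write
\[
g_\sigma=\sigma\,|(H_\sigma w)'|,\qquad F_n(\sigma)=\int g_\sigma^2\,\kappa_n\,dy.
\]
Given $\eta\in(0,1/2]$, we call a Borel function $w\colon\R\to[0,2]$ {\bf $\eta$-regular} if the set $\{w>0\}$ is closed and
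\begin{gather}
H_1\mathbf 1_{\{w=0\}}\le\eta\ \text{ on }\R,\qquad \|H_{1/2}w-1\|_{L^2(\R)}^2\le\eta,\label{e:R1}\\
\int_0^1F_n(\sigma)\frac{d\sigma}\sigma\le\eta n^2,\qquad
\int_0^1F_n(\sigma)^2\frac{d\sigma}\sigma\le\eta^2n^{-248}\qquad(n\ge1).\label{e:R2}
\end{gather}
The last inequality says that, over the range of $y_n$, the oscillation of $w$ does not concentrate on few scales.

\begin{thm}\label{t:large}
Let $w$ be $\eta$-regular and $\Lambda\ge1$. Let $\mathcal X$ be the set of $\tau'\in\R^9$ for which there is no $\tau_0\in[-\Lambda,\Lambda]$ with $w(y_n(\tau_0,\tau'))>0$ for all $n\ge1$. Then
\[
\nu(\mathcal X)^2\le C\bigl(\eta^{1/2}+\Lambda^{-1}\bigr).
\]
\end{thm}

To produce regular functions we use Wilson's intrinsic square function. Let $\mathcal A$ be the class of $C^1$ functions $\Psi$ on $\R$ with $\int\Psi=0$ and $|\Psi(v)|+|\Psi'(v)|\le(1+|v|)^{-4}$. For $F\in L^r(\R)$, $1<r<\infty$, put
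\[
\Gamma(z,i)=\sup_{\Psi\in\mathcal A}\Bigl|\int F(z+e^{-i}v)\Psi(v)\,dv\Bigr|,\qquad
S(z)=\int_\R\Gamma(z,i)^2\,di.
\]
Then $\|S^{1/2}\|_r\le C_r\|F\|_r$; see \cite{Wil07} and \cite[Chapters 6--7]{Wil08}.

\begin{prop}\label{p:regular}
Let $G\subset\R$ be an open set of finite measure, and define
\[
f_x(y)=1-\mathbf 1_G(x+e^{-y}),\qquad w_x=f_x/H_1f_x.
\]
Then $w_x$ is $\eta$-regular for all $x$ outside a set of measure at most $C\eta^{-2}\cL(G)$.
\end{prop}

\begin{proof}
Define $\Gamma$ and $S$ with $F=\mathbf 1_G$. Taking $r=2$ and $r=4$, we have
\begin{equation}\label{e:wilson}
\Gamma\le C,\qquad \int S\le C\cL(G),\qquad \int S^2\le C\cL(G).
\end{equation}
Write $f=f_x$, $\bar f=H_1f$ and $w=w_x$. The set $\{w>0\}=\{f=1\}$ is closed. The number $1-\bar f(y)$ is the average of $\mathbf 1_G(x+\cdot)$ against a dilate of the lognormal density. It is therefore at most $C$ times the Hardy--Littlewood maximal function of $\mathbf 1_G$ at $x$. After discarding a set of $x$ of measure $C\cL(G)/\eta$, we have $1-\bar f\le\eta$ everywhere. This gives $w\le2$ and the first part of \eqref{e:R1}.

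For $0<\sigma\le1$ put $M(y,\sigma)=\Gamma(x+e^{-y},\,y-\log\sigma)$. If $\psi$ is $C^1$, $\int\psi=0$ and $|\psi(\theta)|+|\psi'(\theta)|\le e^{-6|\theta|}$, then
\begin{equation}\label{e:transfer}
\Bigl|\int f(y+\sigma\theta)\psi(\theta)\,d\theta\Bigr|\le CM(y,\sigma).
\end{equation}
Indeed, substitute $v=(e^{-\sigma\theta}-1)/\sigma$. The new kernel equals $e^{\sigma\theta}\psi(\theta)$ for $v>-1/\sigma$ and $0$ otherwise, and it lies in $C\mathcal A$ because $1+|v|\le e^{|\theta|}$.

Applying \eqref{e:transfer} to translates of $p'$ gives $|\bar f'(y+h)|\le Ce^{6|h|}M(y,1)$. Since $\bar f\ge1/2$, it follows that
\[
w(y+\sigma\theta)=\frac{f(y+\sigma\theta)}{\bar f(y)}+O\bigl(\sigma e^{7|\theta|}M(y,1)\bigr).
\]
We integrate this against $\theta p(\theta)$, and also against $p(\theta)$ with $\sigma=1/2$. By \eqref{e:transfer}, which also applies to $H_{1/2}f-H_1f$, we obtain
\[
g_\sigma(y)\le CM(y,\sigma)+C\sigma M(y,1),\qquad |H_{1/2}w(y)-1|\le CM(y,1).
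\]
Set $m(x)=\int M(y,1)^2dy$ and $\widetilde F_n(\sigma)=\int M(y,\sigma)^2\kappa_n(y)\,dy$. Then
\begin{equation}\label{e:Ftilde}
\|H_{1/2}w-1\|_2^2\le Cm(x),\qquad F_n(\sigma)\le C\widetilde F_n(\sigma)+C\sigma^2m(x)/L_n.
\end{equation}
By Fubini's theorem and \eqref{e:wilson},
\begin{equation}\label{e:first}
\int m(x)\,dx\le C\cL(G),\qquad \int\!\!\int_0^1\widetilde F_n\,\frac{d\sigma}\sigma\,dx\le C\cL(G).
\end{equation}

We claim that the second moment gains a factor $L_n$:
\begin{equation}\label{e:second}
\int\!\!\int_0^1\widetilde F_n^{\,2}\,\frac{d\sigma}\sigma\,dx\le\frac{C\cL(G)}{L_n}.
\end{equation}
Expand the square, call the two variables $y$ and $y+h$ with $h>0$, and put $i=y-\log\sigma$. The left side is at most
\[
\frac2{L_n}\int_0^\infty\!\!\iiint\kappa_n(y)\,\Gamma(x+e^{-y},i)^2\,\Gamma(x+e^{-y-h},i+h)^2\,dx\,dy\,di\,dh.
\]
The range $h\le1$ contributes at most $C\cL(G)/L_n$, since $\Gamma\le C$. For fixed $h\ge1$, replace $(x,y)$ by $z=x+e^{-y-h}$ and $Y=y-\log(1-e^{-h})$. The Jacobian is $1$, we have $x+e^{-y}=z+e^{-Y}$, and $\kappa_n(y)\le C\kappa_n(Y)$ because $|Y-y|\le1$. Now $h$ occurs only in the scale $i+h$. Integrating in $h$ and then in $i$, we bound this range by
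\[
\frac C{L_n}\iint\kappa_n(Y)\,S(z+e^{-Y})\,S(z)\,dz\,dY\le\frac C{L_n}\int S^2.
\]
This proves \eqref{e:second}.

By \eqref{e:first}, \eqref{e:second} and Markov's inequality, outside a set of measure $C\eta^{-2}\cL(G)$ we have $m(x)\le c\eta$ and, for all $n$,
\[
\int_0^1\widetilde F_n\frac{d\sigma}\sigma\le c\eta n^2,\qquad \int_0^1\widetilde F_n^{\,2}\frac{d\sigma}\sigma\le\frac{c\eta^2n^2}{L_n}.
\]
If $c$ is small, \eqref{e:Ftilde} gives the remaining conditions in \eqref{e:R1} and \eqref{e:R2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Up to a null set, $E$ is a countable union of compact sets, so we may assume that $E$ is compact. We use $\tau'$ in place of $q$ as the parameter of $a_n$. Fix $A,t_0>0$. Let $\mathcal B$ be the set of $(x,\tau')\in E\times\R^9$ such that $\sup_na_n\le A$ and no $t\in(0,t_0]$ satisfies $x+ta_n\in E$ for all $n$. This is a Borel set, because the existence of such a $t$ in a given compact interval is a closed condition. It suffices to show that $\mathcal B$ is null.

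Suppose not. Then for some $\delta>0$ the set $E_0$ of those $x$ whose section satisfies $\nu(\mathcal B_x)\ge\delta$ has positive measure. After a translation, $0$ is a density point of $E_0\subset E$. Choose $\eta$ and $\Lambda$ so that Theorem~\ref{t:large} yields $\nu(\mathcal X)<\delta$. Put
\[
I=(-1,\,2+Ae^\Lambda),\qquad G=I\setminus r^{-1}E.
\]
As $r\downarrow0$, we have $\cL(G)\to0$ and $\cL([0,1]\cap r^{-1}E_0)\to1$. By Proposition~\ref{p:regular}, for some $r\le t_0e^{-\Lambda}$ there is $x\in[0,1]\cap r^{-1}E_0$ for which $w_x$ is $\eta$-regular.

Theorem~\ref{t:large} now provides $\tau'\in\mathcal B_{rx}$ and $\tau_0\in[-\Lambda,\Lambda]$ with $x+e^{-\tau_0}a_n\notin G$ for all $n$. These points lie in $I$, so $rx+re^{-\tau_0}a_n\in E$ for all $n$. This contradicts $(rx,\tau')\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prog}]
We may assume that $E$ is compact, so that the exceptional parameters form a Borel set. Fix the $q_j$ with $j\notin\cJ$, apply Theorem~\ref{t:main} with $b_n=\prod_{j\notin\cJ}q_j^{n^j}$, and use Fubini's theorem.
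\end{proof}

\section{The proof of Theorem~\ref{t:large}}\label{S-3}

Throughout this section $w$ is $\eta$-regular. We may assume that $\eta$ is smaller than any given absolute constant. Since $H_\sigma w-1=H_{\sqrt{\sigma^2-1/4}}(H_{1/2}w-1)$, the Cauchy--Schwarz inequality and \eqref{e:R1} give
\begin{equation}\label{e:flat}
|H_\sigma w-1|\le C\eta^{1/2}\sigma^{-1/2}\qquad(\sigma\ge1).
\end{equation}
In particular $H_\sigma w\le1+C\sigma^{-1/2}$ for all $\sigma>0$.

We first replace $g_\sigma$ by a slowly varying majorant. Let $K_r(y)=(2r)^{-1}e^{-|y|/r}$ and define $\beta\ge0$ by
\[
\beta(y,\sigma)^2=\int_{\sigma/4}^\infty\Bigl(\frac\sigma r\Bigr)^{1/4}(K_r*g_r^2)(y)\,\frac{dr}r.
\]

\begin{lem}\label{l:beta}
For $y,h\in\R$, $\sigma>0$ and $\lambda\ge1$,
\begin{gather}
\sigma|(H_\sigma w)'(y)|+\sigma^2|(H_\sigma w)''(y)|\le C\beta(y,\sigma),\qquad \beta(y,\sigma)\le C,\label{e:B1}\\
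\beta(y,\lambda\sigma)\le\lambda^{1/8}\beta(y,\sigma),\label{e:B2}\\
\beta(y+h,\sigma)^2\le e^{4|h|/\sigma}\beta(y,\sigma)^2.\label{e:B3}
\end{gather}
\end{lem}

\begin{proof}
For $r\in[\sigma/4,\sigma/2]$ we have $(H_\sigma w)'=H_{\sqrt{\sigma^2-r^2}}(H_rw)'$. The Gaussian kernel here, and $\sigma$ times its derivative, are bounded in absolute value by $CK_r$. So the square of the left side of the first inequality is at most $CK_r*g_r^2(y)$, and we average over $r$. The other inequalities follow from the definition and $g_r\le2$.
\end{proof}

The next lemma shows that two terms rarely meet oscillation at the same time. It is the reason for having the exponents $249$ and $250$ in $\cJ$.

\begin{lem}\label{l:moments}
Let $\lambda_n>0$ be arbitrary, and write $\beta_n=\beta(y_n(\tau),\lambda_ne^{-s})$. With integrals over $(\tau,s)\in\R^{10}\times(0,\infty)$, we have
\[
\iint\beta_n^2\,\rho\le C\eta n^2,\qquad \iint e^{-s}\beta_n\,\rho\le C\eta^{1/2}n^{-62},
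\]
and, for $m<n$,
\[
\iint\beta_m^2\beta_n^2\,\rho\le C\eta^2n^{-122}.
\]
\end{lem}

\begin{proof}
Put $B_n(\sigma)=\int\beta(y,\sigma)^2\kappa_n(y)\,dy$. By \eqref{e:kappa}, the integral $\int(K_r*g_r^2)\kappa_n$ is at most $CF_n(r)$ for $r\le1$, and at most $L_n^{-1}\|g_r\|_2^2$ for $r\ge1$. By Plancherel's theorem and \eqref{e:R1},
\[
\sup_{r\ge1}\|g_r\|_2^2+\int_1^\infty\|g_r\|_2^2\,\frac{dr}r\le C\eta.
\]
Hence \eqref{e:R2} and Young's inequality on the group $((0,\infty),d\sigma/\sigma)$ give
\begin{equation}\label{e:Bn}
\|B_n\|_{L^1(d\sigma/\sigma)}\le C\eta n^2,\qquad \|B_n\|_{L^2(d\sigma/\sigma)}\le C\eta n^{-124}.
\end{equation}

The gradient of $y_n$ has length comparable to $L_n$, so under $\rho\,d\tau$ the density of $y_n$ is at most $C\kappa_n$. Thus $\int\beta_n^2\rho\,d\tau\le CB_n(\lambda_ne^{-s})$. The first two estimates follow from \eqref{e:Bn} and H\"older's inequality.

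Looking at the last two coordinates, we see that the gradients of $y_m$ and $y_n$ span a parallelogram of area at least $(mn)^{249}(n-m)\ge L_mL_n/n^2$. The marginal of $\rho$ on their plane is $C(1+|\zeta|^2)^{-6}$, and $|y_k+\log b_k|\le CL_k|\zeta|$ for $k=m,n$. So $(y_m,y_n)$ has density at most $Cn^2\kappa_m\otimes\kappa_n$. The last integral is therefore at most $Cn^2\|B_m\|_2\|B_n\|_2$, and \eqref{e:Bn} applies.
\end{proof}

From now on we move only the coordinates $\tau_0,\dots,\tau_7$. Let $V\subset\R^{10}$ be the subspace that they span. The gradient of $y_n$ along $V$ is
\[
\omega_n=(1,n,\dots,n^7),\qquad n^7\le|\omega_n|\le3n^7.
\]

\begin{lem}\label{l:position}
If $R\subset\N\setminus\{k\}$ has $r\le3$ elements, then the distance from $\omega_k$ to the span of $\{\omega_m:m\in R\}$ is at least $4^{-r}k^{7-2r}$.
\end{lem}

\begin{proof}
The coefficient vector of the polynomial $z^{7-r}\prod_{m\in R}(1-z/m)$ is orthogonal to this span and has length at most $2^r$. Its inner product with $\omega_k$ has absolute value at least $k^{7-r}(2k)^{-r}$.
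\end{proof}

For a finite family $\beta=(\beta_n)$ of non-negative numbers, define the potential
\[
\phi_{A,B}(\beta)=\sum_nn^{-A}\beta_n^2+\sum_{m<n}n^B\beta_m^2\beta_n^2.
\]

\begin{lem}\label{l:absorb}
If $a,A\ge0$ and $B=2a+A+4$, then
\[
\sum_{k\ne l}\sum_j\max(k,l,j)^a\beta_k\beta_l\beta_j+\Bigl(\sum_{k\ne l}\max(k,l)^a\beta_k\beta_l\Bigr)^2\le C\phi_{A,B}(\beta).
\]
\end{lem}

\begin{proof}
Each triple in the first sum is a permutation of a triple $(n,m,j)$ with $m<n$ and $j\le n$. Now sum the inequality
\[
n^a\beta_m\beta_n\beta_j\le n^{-A-3}\beta_j^2+n^{2a+A+3}\beta_m^2\beta_n^2.
\]
For the second term use the Cauchy--Schwarz inequality and $\sum_{m<n}n^{-3}<\infty$.
\end{proof}

We now set up the heat flow. Fix $N\in\N$. All indices below are at most $N$, and no constant depends on $N$. To avoid small denominators we put
\[
w_n=n^{-2}+(1-n^{-2})w,\qquad\text{so that}\quad n^{-2}\le w_n\le2.
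\]

The flow depends on a set $R$ of at most two indices, whose terms are held fixed, and on a number $\varepsilon\ge0$, which is the final amount of smoothing. Let $U$ be the orthogonal complement of $\{\omega_m:m\in R\}$ in $V$, and let $\nabla$ and $\Delta$ act along $U$. For $k\notin R$ write $\nabla y_k=r_ke_k$ with $r_k>0$ and $|e_k|=1$. By Lemma~\ref{l:position},
\begin{equation}\label{e:rk}
e^{-4}k^{-4}|\omega_k|\le r_k\le|\omega_k|.
\end{equation}
For $s\ge0$ and $k\notin R$, put
\[
\sigma=e^{-s},\qquad \sigma_k=\bigl(\varepsilon^2|\omega_k|^2+\sigma^2r_k^2\bigr)^{1/2},\qquad \vartheta=\min(1,\sigma/\varepsilon),
\]
with $\vartheta=1$ if $\varepsilon=0$. Note that $\sigma r_k\le\vartheta\sigma_k$. Define
\[
u_k=H_{\sigma_k}w_k(y_k),\qquad \tilde u_k=H_{k^{16}\sigma_k}w_k(y_k),\qquad \beta_k=\beta(y_k,\sigma_k),
\]
and, with primes denoting derivatives in $y_k$,
\[
d_k=\frac{\sigma r_ku_k'}{u_k},\qquad \tilde d_k=\frac{\sigma r_k\tilde u_k'}{u_k},\qquad \psi_k=\frac{u_k-\tilde u_k}{u_k}.
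\]
By \eqref{e:B1}, \eqref{e:B2}, the identity $\partial_rH_rw=r(H_rw)''$ and the bound $u_k\ge k^{-2}$,
\begin{equation}\label{e:sizes}
|d_k|\le C\vartheta k^2\beta_k,\qquad |\tilde d_k|\le C\vartheta k^{-12}\beta_k,\qquad |\psi_k|\le C\min(k^4\beta_k,\,k^2).
\end{equation}
With all indices outside $R$, put
\[
W=\prod_ku_k,\qquad X=\sum_{k<l}(e_k\cdot e_l)\,d_kd_l,\qquad \varphi_1=\vartheta^2\phi_{8,40}(\beta).
\]
Each factor satisfies $\partial_su_k=-\sigma^2\Delta u_k$. Therefore
\begin{equation}\label{e:W}
\partial_sW=-\sigma^2\Delta W+2XW,\qquad \sigma\nabla W=W\sum_kd_ke_k.
\end{equation}

The weight $W$ will be multiplied by a penalty $e^{-\Phi}$. Let $\rho_*$ be either $\rho$ or $(1+|\tau|^2)^{1/2}\rho$. Let $\varphi(\tau,s)\ge0$ be bounded and continuous, with
\begin{equation}\label{e:source}
\varphi(\tau+v,s)\le\exp(24e^s|v|)\,\varphi(\tau,s)\qquad(v\in U).
\end{equation}
For example, $\varphi_1$ has this property by \eqref{e:B3}. Let $\cH_{s',s}$ denote Gaussian averaging along $U$ with variance $e^{-2s'}-e^{-2s}$ in each direction. We define $\Phi=\Phi^0+\Phi^1$ by
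\[
\Phi^0(s)=\cH_{0,s}(-\log\rho_*),\qquad \Phi^1(s)=\int_0^s\cH_{s',s}\,\varphi(s')\,ds',
\]
so that $\partial_s\Phi-\sigma^2\Delta\Phi=\varphi$. We call $\varphi$ the source of $\Phi$. A non-negative function satisfying \eqref{e:source} at time $s'$ is changed by at most a constant factor under $\cH_{s',s}$. Since $\log\rho_*$ is Lipschitz, we get
\begin{equation}\label{e:Phi}
|\Phi^0+\log\rho_*|+|\nabla\Phi^0|\le C,\qquad c\int_0^s\varphi\,ds'\le\Phi^1(s)\le C\int_0^s\varphi\,ds'.
\end{equation}
Let $d\mu=We^{-\Phi}d\tau$, either on a translate of $U$ or on all of $\R^{10}$. On bounded time intervals, the first two derivatives of $W$ and $\Phi$ along $U$ are bounded, and $e^{-\Phi}\le C\rho_*$. This justifies the integrations by parts below.

\begin{lem}\label{l:flow}
Let $Q(\tau,s)\ge0$ be smooth in $s$ and along $U$, and bounded together with these derivatives on bounded time intervals. Then
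\begin{equation}\label{e:evolution}
\frac d{ds}\int Q\,d\mu=\int\Bigl(Q\bigl(2X-\varphi-|\sigma\nabla\Phi|^2\bigr)+\partial_sQ+\sigma^2\Delta Q+2\sum_kd_k\,\sigma\partial_{e_k}Q\Bigr)d\mu.
\end{equation}
Moreover, there is an absolute constant $C_1$, independent of the source, such that
\begin{equation}\label{e:pairs}
\Bigl|\int QX\,d\mu\Bigr|\le C_1\int\Bigl(Q\varphi_1+\varphi_1^{1/2}\bigl(|\sigma\nabla Q|+Q|\sigma\nabla\Phi|\bigr)\Bigr)d\mu.
\end{equation}
\end{lem}

\begin{proof}
Write $\chi=e^{-\Phi}$. By \eqref{e:W}, the left side of \eqref{e:evolution} equals
\[
\int W\bigl((\partial_s-\sigma^2\Delta)(Q\chi)+2XQ\chi\bigr)\,d\tau.
\]
We have $(\partial_s-\sigma^2\Delta)\chi=-(\varphi+|\sigma\nabla\Phi|^2)\chi$ and
\[
-2\int W\,\nabla Q\cdot\nabla\chi=2\int\chi\,(W\Delta Q+\nabla W\cdot\nabla Q).
\]
Together with \eqref{e:W}, these give \eqref{e:evolution}.

If $v\in U$ and $v\cdot e_l=1$, then $\sigma\partial_v(u_l-\tilde u_l)=u_l(d_l-\tilde d_l)$. So for a bounded function $F$ with $\partial_vF$ bounded, integration by parts along $v$ yields
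\begin{equation}\label{e:parts}
\int Fd_l\,d\mu=\int F\tilde d_l\,d\mu-\int\psi_l\Bigl(\sigma\partial_vF+F\sum_{j\ne l}(v\cdot e_j)d_j-F\,\sigma\partial_v\Phi\Bigr)d\mu.
\end{equation}
Let $k<l$. By Lemma~\ref{l:position} applied to $R\cup\{k\}$, the distance from $e_l$ to the line spanned by $e_k$ is at least $cl^{-6}$. Hence we can choose $v\in U$ with $v\cdot e_l=1$, $v\cdot e_k=0$ and $|v|\le Cl^6$. Take $F=Qd_k$ in \eqref{e:parts}, and note that $\partial_vd_k=0$. Summing over $k<l$ and using \eqref{e:sizes}, we bound $|\int QX\,d\mu|$ by $C$ times the $\mu$-integral of
\[
Q\vartheta^2\sum_{k<l}\beta_k\beta_l\Bigl(l^{-10}+l^{12}\sum_jj^2\beta_j\Bigr)
+\vartheta\bigl(|\sigma\nabla Q|+Q|\sigma\nabla\Phi|\bigr)\sum_{k<l}l^{12}\beta_k\beta_l.
\]
Here $\sum_{k<l}l^{-10}\beta_k\beta_l\le C\sum_nn^{-9}\beta_n^2$. The other two sums are covered by Lemma~\ref{l:absorb} with $a=14$ and $A=8$. This proves \eqref{e:pairs}.
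\end{proof}

The weight in which we are interested corresponds to $R=\varnothing$ and $\varepsilon=0$. We give it a separate name, and attach a potential to it:
\begin{gather*}
W_s=\prod_{n=1}^Nu_{n,s},\qquad u_{n,s}=H_{e^{-s}|\omega_n|}w_n(y_n),\\
\beta_n^*(s)=\beta\bigl(y_n,e^{-s-1}|\omega_n|\bigr),\qquad \varphi_2=\phi_{6,43}(\beta^*),\qquad \cE_s=\int_0^s\varphi_2\,ds'.
\end{gather*}
The following proposition is the key step. It says that after the penalty is imposed, the other factors cannot distort the law of any two terms by more than a constant, however many factors there are.

\begin{prop}\label{p:two}
There is an absolute constant $M_0\ge1$ with the following property. Let $T\ge0$, let $R$ be a set of at most two indices, and let $\Psi\ge0$ be a Borel function of $(y_m)_{m\in R}$. Then
\[
\int\Psi\,W_T\,e^{-M_0\cE_T}\rho_*\,d\tau\le C\int\Psi\prod_{m\in R}u_{m,T}\;\rho_*\,d\tau.
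\]
\end{prop}

\begin{proof}
The $y_m$ with $m\in R$ are constant on each translate $U'$ of $U$. So it suffices to prove
\begin{equation}\label{e:fibre}
\int_{U'}\prod_{k\notin R}u_{k,T}\;e^{-M_0\cE_T}\rho_*\le C\int_{U'}\rho_*.
\end{equation}
If $T\le1$, the product is at most $\prod_k(1+Ck^{-7/2})\le C$. So let $T\ge1$.

Run the flow on $U'$ with $\varepsilon=e^{-T}$ and source $\varphi=(2C_1+C_1^2)\varphi_1$. Apply Lemma~\ref{l:flow} with $Q=1$. Since $2C_1\varphi_1^{1/2}|\sigma\nabla\Phi|\le C_1^2\varphi_1+|\sigma\nabla\Phi|^2$, the mass $\mu(U')$ is non-increasing in $s$. At $s=0$ we have $\sigma_k\ge ck^3$ by \eqref{e:rk}, so $W\le\prod_k(1+Ck^{-3/2})\le C$. Hence $\mu(U')\le C\int_{U'}\rho_*$ for all $s$. As $s\to\infty$, the weight $W$ tends to $\prod_{k\notin R}u_{k,T}$. By Fatou's lemma and \eqref{e:Phi}, the estimate \eqref{e:fibre} follows once we show
\begin{equation}\label{e:dominate}
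\int_0^\infty\varphi_1\,ds\le C\cE_T.
\end{equation}

Fix $n$. For $s\ge0$ let $\hat s=\min(T,\,s+4+4\log n)\in[1,T]$. By \eqref{e:rk},
\[
e^{-\hat s}|\omega_k|\le\sigma_k(s)\le Cn^4e^{-\hat s}|\omega_k|\qquad(k\le n,\ k\notin R).
\]
So \eqref{e:B2} gives $\beta_k(s)^2\le Cn\,\beta_k^*(s')^2$ for these $k$ and all $s'\in[\hat s-1,\hat s]$. For fixed $s'$, the set of $s$ with $s'\in[\hat s-1,\hat s]$ is contained in the union of a unit interval and the half-line $s\ge T-4-4\log n$. The integral of $\vartheta^2=\min(1,e^{2(T-s)})$ over this set is at most $Cn$. Consequently, for $m<n$ outside $R$,
\[
\int_0^\infty\vartheta^2\beta_n^2\,ds\le Cn^2\int_0^T(\beta_n^*)^2ds',\qquad
\int_0^\infty\vartheta^2\beta_m^2\beta_n^2\,ds\le Cn^3\int_0^T(\beta_m^*\beta_n^*)^2ds'.
\]
Summing with the weights $n^{-8}$ and $n^{40}$ gives \eqref{e:dominate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
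Let $\mathcal X_N$ be defined like $\mathcal X$, using only the indices $n\le N$. Since $\{w>0\}$ is closed and $[-\Lambda,\Lambda]$ is compact, the sets $\mathcal X_N$ are open and increase to $\mathcal X$. So it suffices to bound $\nu(\mathcal X_N)$.

Run the flow on $\R^{10}$ with $R=\varnothing$, $\varepsilon=0$ and $\rho_*=\rho$. Then $U=V$, $W=W_s$ and $e_k=\omega_k/|\omega_k|$. By \eqref{e:B2} we have $\beta_k\le C\beta_k^*$, and so $\varphi_1\le C\varphi_2$. By \eqref{e:B3}, the function $\varphi_2$ satisfies \eqref{e:source}. As the source we take $\varphi_2$ multiplied by a large absolute constant, so that \eqref{e:Phi} gives
\begin{equation}\label{e:penalty}
(1+\cE_s)\,e^{-\Phi}\le C(1+\cE_s)\,e^{-2M_0\cE_s}\rho\le Ce^{-M_0\cE_s}\rho.
\end{equation}

We need two bounds for derivatives of $\Phi$. By \eqref{e:B2}, $\beta_n^*(s')^2\le e^{(s-s')/4}\beta_n^*(s)^2$ for $s'\le s$. Differentiating the definition of $\Phi^1$ and using \eqref{e:source}, we get
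\[
|\sigma\nabla\Phi^1|\le C\int_0^se^{s'-s}\varphi_2(s')\,ds'\le C\min(\varphi_2,\cE_s).
\]
Hence
\begin{equation}\label{e:grad}
|\sigma\nabla\Phi|^2\le C\sigma^2+C\cE_s\varphi_2.
\end{equation}
For $\partial_0=\partial/\partial\tau_0$, the inequality \eqref{e:B3} gives $|\partial_0\beta_n^*(s')^2|\le Ce^{s'}n^{-7}\beta_n^*(s')^2$. The same argument, applied to each term of $\varphi_2$, therefore shows that
\begin{equation}\label{e:grad0}
|\sigma\partial_0\Phi|\le C\sigma+C\sum_nn^{-13}(\beta_n^*)^2+C\sum_{m<n}n^{43}(\beta_m^*\beta_n^*)^2.
\end{equation}

Let $h(\tau)=\mathbf 1_{\mathcal X_N}(\tau')$, and let $h_s$ be its Gaussian average along $V$ with variance $\sigma^2$. Put
\[
Q=h_s^2,\qquad \gamma=|\sigma\nabla h_s|,\qquad Z(s)=\int Q\,d\mu.
\]
Then $0\le Q\le1$, $\gamma\le1$, $|\sigma\nabla Q|\le2\gamma$ and $\partial_0Q=0$. Since $\partial_sh_s=-\sigma^2\Delta h_s$, we also have
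\begin{equation}\label{e:gain}
\partial_sQ+\sigma^2\Delta Q=2\gamma^2.
\end{equation}
We will bound $Z'$ from below, using this positive term and the error function
\[
\Xi=\phi_{4,116}(\beta^*)+\sigma\sum_kk^{11}\beta_k^*,
\]
which satisfies $\Xi\ge\varphi_2$.

By \eqref{e:pairs} and \eqref{e:grad},
\begin{equation}\label{e:termone}
\int Q\bigl(2X-\varphi-|\sigma\nabla\Phi|^2\bigr)d\mu\ge-C\sigma^2Z-\int\bigl(\gamma^2+C(1+\cE_s)\Xi\bigr)d\mu.
\end{equation}
For the last term of \eqref{e:evolution}, apply \eqref{e:parts} with $l=k$, with $F=\sigma\partial_{e_k}Q$, and with $v$ the vector of length $|\omega_k|$ in the positive $\tau_0$ direction. Then $v\cdot e_k=1$, $\partial_vF=0$ and $|F|\le2\gamma$. Thus
\[
\Bigl|\int\sum_kd_k\,\sigma\partial_{e_k}Q\,d\mu\Bigr|\le C\int\gamma\sum_k\Bigl(|\tilde d_k|+k^7|\psi_k|\sum_{j\ne k}|d_j|+k^7|\psi_k|\,|\sigma\partial_0\Phi|\Bigr)d\mu.
\]
By \eqref{e:sizes} and Lemma~\ref{l:absorb}, the first two of the three sums over $k$ are at most $C\varphi_2^{1/2}$. In the third we insert \eqref{e:grad0}. We use $|\psi_k|\le Ck^2$ for the single term $k^{-13}(\beta_k^*)^2$ of \eqref{e:grad0}, and $|\psi_k|\le Ck^4\beta_k^*$ for all the others. As $\beta_n^*\le C$, the third sum is at most $C$ times
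\[
\sigma\sum_kk^{11}\beta_k^*+\sum_kk^{-4}(\beta_k^*)^2+\sum_{k\ne n}k^{11}\beta_k^*(\beta_n^*)^2+\sum_k\sum_{m<n}k^{11}n^{43}\beta_k^*\beta_m^*\beta_n^*.
\]
This is at most $C\Xi$, by Lemma~\ref{l:absorb} with $a=54$ and $A=4$. It follows that
\begin{equation}\label{e:termtwo}
2\int\sum_kd_k\,\sigma\partial_{e_k}Q\,d\mu\ge-\int(\gamma^2+C\Xi)\,d\mu.
\end{equation}

Insert \eqref{e:gain}, \eqref{e:termone} and \eqref{e:termtwo} in \eqref{e:evolution}. The terms $\gamma^2$ cancel, and by \eqref{e:penalty},
\[
Z'(s)\ge-Ce^{-2s}Z(s)-C\int\Xi\,W_s\,e^{-M_0\cE_s}\rho\,d\tau.
\]
Each term of $\Xi$ depends on at most two of the $y_n$. By Proposition~\ref{p:two} and $u_{m,s}\le2$, the last integral is at most $C\int\Xi\rho\,d\tau$. By Lemma~\ref{l:moments},
\[
\int_0^\infty\!\!\int\Xi\rho\,d\tau\,ds\le C\sum_n\bigl(\eta n^{-2}+\eta^2n^{117-122}+\eta^{1/2}n^{11-62}\bigr)\le C\eta^{1/2}.
\]
Gr\"onwall's inequality now gives
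\begin{equation}\label{e:lower}
Z(T)\ge cZ(0)-C\eta^{1/2}\qquad\text{for all }T\ge0.
\end{equation}

It remains to examine the two ends. By \eqref{e:flat}, we have $W_0\ge\prod_n(1-C\eta^{1/2}n^{-7/2})\ge1/2$. The Gaussian average of $\rho$ along $V$ with variance $1$ is at least $c\rho$, so $\int h_0\rho\ge c\int h\rho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:start}
Z(0)=\int h_0^2\,W_0\,\rho\,d\tau\ge c\,\nu(\mathcal X_N)^2.
\end{equation}

As $T\to\infty$ with $N$ fixed, $h_T\to h$ in $L^1(\rho\,d\tau)$, while $W_T\le2^N$. So by \eqref{e:penalty},
\[
\limsup_{T\to\infty}Z(T)\le C\limsup_{T\to\infty}\int h\,W_T\,e^{-M_0\cE_T}\rho\,d\tau.
\]
By the definition of $\mathcal X_N$,
\[
h\le\mathbf 1_{\{|\tau_0|>\Lambda\}}+\sum_{n=1}^N\mathbf 1_{\{w(y_n)=0\}}.
\]
The first term contributes at most $C/\Lambda$, by Proposition~\ref{p:two} with $R=\varnothing$ and $\rho_*=(1+|\tau|^2)^{1/2}\rho$. For the $n$-th term of the sum, use Proposition~\ref{p:two} with $R=\{n\}$. Since $u_{n,T}\to w_n(y_n)$ almost everywhere, and $w_n=n^{-2}$ on $\{w=0\}$, its contribution in the limit is at most
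\[
Cn^{-2}\int\mathbf 1_{\{w=0\}}\,\kappa_n\,dy\le Cn^{-2}\int\bigl(H_1\mathbf 1_{\{w=0\}}\bigr)\kappa_n\,dy\le C\eta n^{-2}.
\]
Here we used \eqref{e:R1} and the inequality $\kappa_n\le CH_1\kappa_n$, which follows from \eqref{e:kappa}. Thus $\limsup_{T\to\infty}Z(T)\le C(\Lambda^{-1}+\eta)$. Together with \eqref{e:lower} and \eqref{e:start}, this gives $\nu(\mathcal X_N)^2\le C(\eta^{1/2}+\Lambda^{-1})$. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCT08} J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp--Lieb inequalities: finiteness, structure and extremals, \emph{Geom. Funct. Anal.} 17 (2008), 1343--1415.

\bibitem{Bou87} J. Bourgain, Construction of sets of positive measure not containing an affine image of a given infinite structure, \emph{Israel J. Math.} 60 (1987), 333--344.

\bibitem{BGKMW23} A. Burgin, S. Goldberg, T. Keleti, C. MacMahon and X. Wang, Large sets avoiding infinite arithmetic/geometric progressions, \emph{Real Anal. Exchange} 48 (2023).

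\bibitem{BY26} A. Burgin and C. H. Yip, The Erd\H{o}s similarity problem for polynomials and analytic maps, arXiv:2611.19824.

\bibitem{CLL04} E. Carlen, E. Lieb and M. Loss, A sharp analog of Young's inequality on $S^N$ and related entropy inequalities, \emph{J. Geom. Anal.} 14 (2004), 487--520.

\bibitem{CLP23} A. Cruz, C.-K. Lai and M. Pramanik, Large sets avoiding affine copies of infinite sequences, \emph{Real Anal. Exchange} 48 (2023).

\bibitem{Eig85} S. J. Eigen, Putting convergent sequences into measurable sets, \emph{Studia Sci. Math. Hungar.} 20 (1985), 411--412.

\bibitem{Erd74} P. Erd\H{o}s, Problems, \emph{Math. Balkanica} 4 (1974), 203--204.

\bibitem{Fal84} K. J. Falconer, On a problem of Erd\H{o}s on sequences and measurable sets, \emph{Proc. Amer. Math. Soc.} 90 (1984), 77--78.

\bibitem{FLX24} D.-J. Feng, C.-K. Lai and Y. Xiong, Erd\H{o}s similarity problem via bi-Lipschitz embedding, \emph{Int. Math. Res. Not. IMRN} (2024); arXiv:2312.01319.

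\bibitem{IY26} A. Iosevich and A. Yavicoli, The geometric case of the Erd\H{o}s similarity conjecture. A human exposition of the OpenAI proof, arXiv:2611.02454.

\bibitem{JX26} K. Jiang and L. Xi, The Erd\H{o}s similarity problem for null sequences with adjacent ratios bounded below, arXiv:2610.11449.

\bibitem{JLM25} Y. Jung, C.-K. Lai and Y. Mooroogen, Fifty years of the Erd\H{o}s similarity conjecture, \emph{Res. Math. Sci.} 12 (2025); arXiv:2412.11062.

\bibitem{Kol97} M. N. Kolountzakis, Infinite patterns that can be avoided by measure, \emph{Bull. London Math. Soc.} 29 (1997), 415--424.

\bibitem{OAI26} OpenAI, The geometric case of the Erd\H{o}s similarity conjecture, preprint, October 2026, github.com/openai/math.

\bibitem{Ste20} H. Steinhaus, Sur les distances des points dans les ensembles de mesure positive, \emph{Fund. Math.} 1 (1920), 93--104.

\bibitem{Wil07} M. Wilson, The intrinsic square function, \emph{Rev. Mat. Iberoam.} 23 (2007), 771--791.

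\bibitem{Wil08} M. Wilson, \emph{Weighted Littlewood--Paley Theory and Exponential-Square Integrability}, Lecture Notes in Math. 1924, Springer, 2008.

\bibitem{Yip26} C. H. Yip, A resolution of the Erd\H{o}s similarity problem in the large, arXiv:2611.14056.

\end{thebibliography}

\end{document}
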